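\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\Vsf}{V_{\mathrm{sf}}}
\newcommand{\av}[2]{(\!(#1,#2)\!)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Convex Synthesis, Optimality of Linear Controllers, and Unbounded Controller Order for Coherent Quantum LQG Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

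\begin{abstract}
The subject of this paper is the coherent quantum linear quadratic Gaussian (LQG) control problem, in which an open quantum harmonic oscillator is to be stabilized by another quantum system at the least mean square cost. Physical realizability makes this problem nonconvex in the controller matrices. We show that it has an exact convex formulation when the controller order is left free, and solve it globally. A semidefinite programme of size $O(k)$ yields both a lower bound for the cost and a physically realizable controller of order $O(k)$ which attains the bound to within $O(k^{-1/2})$. The bound also applies to nonlinear, non-Gaussian and time-varying quantum controllers, which therefore have no advantage over linear ones. Under the standard regularity conditions of LQG theory, the optimal closed-loop response is unique and involves auxiliary controller noise only on a frequency set of finite measure. We deduce that, for a one-mode parametric amplifier, no finite controller order suffices for optimality. The results also determine the leading term, for small risk sensitivity, of the optimal growth rate of the quadratic-exponential cost functional.
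\end{abstract}

\section{Introduction}

This paper deals with optimal feedback for linear quantum stochastic systems, or open quantum harmonic oscillators (OQHOs), whose variables obey linear Hudson--Parthasarathy quantum stochastic differential equations (QSDEs) \cite{HP}. In coherent feedback, the controller is itself a quantum system and exchanges bosonic fields with the plant without a measurement. Such controllers can outperform measurement-based ones \cite{HM,NJP}. However, their matrices must satisfy quadratic physical realizability (PR) conditions \cite{JNP}, which express the preservation of the canonical commutation relations (CCRs).

The basic optimization problem in this setting is the coherent quantum LQG (CQLQG) problem of Nurdin, James and Petersen \cite{NJP}. It is also the limiting case of coherent risk-sensitive control, which motivated the study of quadratic-exponential functionals by Vladimirov, Petersen and James \cite{VPJ}. The growth rate of these functionals has since been computed \cite{VPJ2}, and first-order conditions for its minimization are available \cite{VP23}. Global minimization, on the other hand, has remained open even for the mean square cost.

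Existing approaches to the CQLQG problem include rank-constrained matrix inequalities \cite{NJP}, first-order optimality conditions \cite{VP13,VP22}, gradient descent \cite{SVP} and evolutionary search \cite{Song}. They work with a linear controller of a prescribed order, usually that of the plant, and do not guarantee global optimality. The Youla--Ku\v{c}era approach of Sichani, Petersen and Vladimirov \cite{SPV}, which is the closest to ours, makes the cost convex but retains PR as a nonconvex constraint. Special results are known for annihilation-operator systems, where the optimal controller is trivial \cite{P13}, and for passive feedforward equalizers, where semidefinite programming applies \cite{UJ}. To our knowledge, three questions have not been answered: how the least achievable cost can be computed, whether linear controllers are optimal, and whether the order of the plant suffices for the controller.

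We answer all three. Theorem~\ref{th:param} parameterizes the stabilizing PR controllers of all orders by a convex set. Theorem~\ref{th:main} computes the optimal cost and nearly optimal controllers by semidefinite programming, with a polynomial error bound, and shows that nonlinear quantum controllers cannot do better. Theorems~\ref{th:dual} and~\ref{th:finite} describe the optimum in the frequency domain. Theorem~\ref{th:ex} exhibits a one-mode plant for which every finite controller order is strictly suboptimal, in contrast with classical LQG control.

The convexity has a simple origin. The control signal commutes with the plant variables and with the fields that have already left the feedback loop. These requirements are linear in the two-point quantum covariances of the closed-loop system, and we show that, together with causality and positivity of the covariances, they are the only restrictions. The second requirement is Belavkin's nondemolition property \cite{Bel,BHJ}. We also borrow the use of closed-loop responses as decision variables from classical control \cite{WMD,ZDG}, the view of commutators as response functions from Kubo \cite{Kubo}, and the use of moment matrices to bound all quantum strategies from \cite{NPA}. The restoration of PR by additional noises and variables goes back to \cite{JNP}; see also \cite{VuP}.

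The material is arranged as follows. Section~\ref{sec:sys} describes the plant and the classes of controllers. Section~\ref{sec:param} gives the convex parameterization. Section~\ref{sec:low} derives lower bounds for the cost, and Section~\ref{sec:syn} constructs controllers which approach them. Section~\ref{sec:dual} studies the optimum by duality. Section~\ref{sec:ex} presents the example. Section~\ref{sec:qef} turns to the quadratic-exponential criterion, and Section~\ref{sec:conc} concludes. Appendices~\ref{app:fact} and~\ref{app:aug} contain lemmas on spectral factorization and on controllers with singular CCR matrices.

\section{Coherent quantum feedback systems}\label{sec:sys}

We use the matrices
$$
\bJ:=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad J:=I\otimes\bJ,\qquad \Omega:=I+iJ,
$$
where the orders of $I$, $J$, $\Omega$ are determined by the context. Note that $0\preccurlyeq\Omega\preccurlyeq2I$ and $\Omega\overline\Omega=0$. The operator and Frobenius norms of matrices are $\|\cdot\|$ and $\|\cdot\|_{\rm F}$.

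The plant has a vector $x$ of $n$ self-adjoint variables with $[x,x^\rT]=2i\Theta$, where $\Theta$ is real, antisymmetric and nonsingular. As in \cite{NJP,VP23}, it is governed by
\begin{equation}\label{plant}
\rd x=Ax\,\rd t+B\,\rd w+E\,\rd\eta,\qquad
\rd y=Cx\,\rd t+D\,\rd w,\qquad
\rd\eta=U\,\rd t+\rd v.
\end{equation}
The output field $y$ goes to the controller. The latter returns the field $\eta$ of even dimension $p$, whose drift $U$ is the control signal. The vacuum noises $w$ and $v$ form a quantum Wiener process $W:=(w^\rT,v^\rT)^\rT$ with $\rd W\rd W^\rT=\Omega\,\rd t$. The real matrices in (\ref{plant}) satisfy the PR conditions
\begin{equation}\label{PR}
A\Theta+\Theta A^\rT+BJB^\rT+EJE^\rT=0,\qquad C\Theta+DJB^\rT=0,\qquad DJD^\rT=J.
\end{equation}
We put $B_0:=[B\ \ E]$ and assume throughout that $(A,E)$ is stabilizable and $(C,A)$ is detectable. Given real weighting matrices $N$ and $K$, the cost is
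\begin{equation}\label{cost}
V:=\limsup_{T\to+\infty}\frac1T\int_0^T\bE(Z^\rT Z)\,\rd t,\qquad Z:=Nx+KU.
\end{equation}

A \emph{linear controller} of order $\nu$ has a vector $\xi$ of $\nu$ variables, which commute with $x$ and satisfy $[\xi,\xi^\rT]=2i\vartheta$ for a real antisymmetric matrix $\vartheta$. Its dynamics are
\begin{equation}\label{cont}
\rd\xi=a\xi\,\rd t+e\,\rd y+b_1\rd v+b_2\rd\omega,\qquad U=c\xi,
\end{equation}
where $\omega$ is an auxiliary vacuum noise of any even dimension, and the PR conditions \cite{JNP,NJP} are
\begin{equation}\label{PRc}
a\vartheta+\vartheta a^\rT+eJe^\rT+b_1Jb_1^\rT+b_2Jb_2^\rT=0,\qquad b_1=\vartheta c^\rT J.
\end{equation}
The controller is \emph{fully quantum} if $\det\vartheta\ne0$. Otherwise some of its variables are classical. The closed-loop vector $\mathsf x:=(x^\rT,\xi^\rT)^\rT$ is driven by $(w,v,\omega)$ and has the dynamics, input and CCR matrices
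$$
\mathcal A:=\begin{bmatrix}A&Ec\\eC&a\end{bmatrix},\qquad
\mathcal B:=\begin{bmatrix}B&E&0\\eD&b_1&b_2\end{bmatrix},\qquad
\Theta_{\rm cl}:=\diag(\Theta,\vartheta).
$$
By (\ref{PR}) and the second equality in (\ref{PRc}) alone,
\begin{equation}\label{clPR}
\mathcal A\Theta_{\rm cl}+\Theta_{\rm cl}\mathcal A^\rT+\mathcal BJ\mathcal B^\rT
=\diag\big(0,\ a\vartheta+\vartheta a^\rT+eJe^\rT+b_1Jb_1^\rT+b_2Jb_2^\rT\big).
\end{equation}
The controller is \emph{stabilizing} if $\mathcal A$ is Hurwitz. Initial second moments are assumed finite. We denote by $V(\nu)$ the infimum of (\ref{cost}) over stabilizing linear controllers of order at most $\nu$, and put
$$
V_*:=\inf_\nu V(\nu).
$$

In order to describe more general controllers, we need the fields which leave the loop. The interaction with the plant transforms $w$ and $\eta$ into the outputs
\begin{equation}\label{out}
\rd\widetilde y=\widetilde Cx\,\rd t+\rd w,\qquad
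\rd\widetilde\eta=\widetilde Ex\,\rd t+\rd\eta,\qquad
\Theta\widetilde C^\rT=-BJ,\qquad\Theta\widetilde E^\rT=-EJ,
\end{equation}
where the last two equalities define $\widetilde C$ and $\widetilde E$, and all fields vanish at $t=0$. By (\ref{PR}), $y=D\widetilde y$. Let the columns of $D_\perp^\rT$ form a basis of $\ker(DJ)$. The fields $D_\perp\widetilde y$ and $\widetilde\eta$ do not reach the controller, and we assemble them into a vector $y^\circ$.

After purification, the quantum state is a unit vector $\psi$ in a Hilbert space. For symmetric operators $\alpha,\beta$ defined on $\psi$, we understand $\bE(\alpha\beta)$ as the inner product of $\alpha\psi$ and $\beta\psi$. Suppose $W(t),x(t),U(t)$ are vectors of such operators, $\bE(W(t)W(\tau)^\rT)=\min(t,\tau)\Omega$, the function $U\psi$ is locally square integrable, and (\ref{plant}) holds in integral form on $\psi$. We call this closed loop \emph{admissible} if it has the following properties.
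\begin{itemize}
\item[(C1)] The processes $x$ and $U$ are \emph{nonanticipating}: their values at any time $t$ have zero second mixed moments with the increments of $W$ after $t$.
\item[(C2)] $\Im\bE(x(t)x(t)^\rT)=\Theta$ and $\Im\bE(U(t)x(t)^\rT)=0$.
\item[(C3)] $\Im\bE(x(t)y^\circ(\tau)^\rT)=0$ and $\Im\bE(U(t)y^\circ(\tau)^\rT)=0$ for $\tau\leqslant t$.
\item[(C4)] $\limsup_{T\to+\infty}\frac1T\int_0^T\bE(x^\rT x+U^\rT U)\,\rd t<+\infty$.
\end{itemize}

Condition (C4) is a weak form of stability. The other conditions hold for any Hudson--Parthasarathy controller connected as in (\ref{plant}), with arbitrary Hamiltonian, coupling operators and initial state, whenever the closed loop is well posed in the above mean square sense. Indeed, let $\mathcal U(t)$ be the adapted unitary evolution of the closed loop \cite{GJ,HP}. Then $x(t)$, $U(t)$ and $y^\circ(\tau)$, with $\tau\leqslant t$, are the images under the same map $\mathcal U(t)^\dagger(\cdot)\mathcal U(t)$ of operators on three different tensor factors: the plant, the controller and the fields \cite{BHJ}. Hence they commute with each other. The same commutation relations hold if $U$ is a causal function of the results of measuring $y$. Only (C1)--(C4) will be used below.

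For a stabilizing linear controller, admissibility can be checked directly. Conditions (C1) and (C4) are clear, and (C2) follows from (\ref{clPR}). The drift and feedthrough matrices $\mathcal C$, $\mathcal D$ of $y^\circ$ satisfy $\Theta_{\rm cl}\mathcal C^\rT+\mathcal BJ\mathcal D^\rT=0$ by (\ref{PRc}), (\ref{out}) and $DJD_\perp^\rT=0$. Therefore $H(t):=\Im\bE(\mathsf x(t)y^\circ(\min(t,\tau))^\rT)$ solves $\dot H=\mathcal AH$ with $H(0)=0$, which gives (C3).

\section{A convex parameterization of stabilizing controllers}\label{sec:param}

Unless stated otherwise, the weights are assumed to be \emph{regular}. This means that $\Pi:=K^\rT K\succ0$ and that the Riccati equation
$$
A^\rT P+PA+N^\rT N=F^\rT\Pi F,\qquad F:=-\Pi^{-1}(E^\rT P+K^\rT N),
$$
has a real symmetric solution $P$ for which $A+EF$ is Hurwitz \cite{ZDG}. Let
$$
u:=U-Fx,\qquad \Vsf:=\Tr(B_0^\rT PB_0).
$$
These are the deviation from the classical optimal state feedback and the cost of that feedback. In an admissible loop, (C1) gives the usual second-moment equation
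\begin{equation}\label{Ito}
\tfrac{\rd}{\rd t}\bE(xx^\rT)=\bE\big((Ax+EU)x^\rT+x(Ax+EU)^\rT\big)+B_0\Omega B_0^\rT,
\end{equation}
and completion of the square leads to
\begin{equation}\label{square}
\bE(Z^\rT Z)+\tfrac{\rd}{\rd t}\bE(x^\rT Px)=\Vsf+\bE(u^\rT\Pi u).
\end{equation}

Transfer functions are identified with their values at $s=i\lambda$, $\lambda\in\mR$. A matrix function $H$ of the frequency is called \emph{real} if $H(-\lambda)=\overline{H(\lambda)}$. We write
$$
\langle H_1,H_2\rangle:=\frac1{2\pi}\int_\mR\Tr(H_1^*H_2)\,\rd\lambda,\qquad\|H\|_2^2:=\langle H,H\rangle,
$$
and denote by $\cH_2$ the Hardy space of real matrix functions on the right half-plane.

Let $\mathfrak R$ be the closed affine space of \emph{response triples} $r=(X,Y,\chi)$ of $\cH_2$-functions with $p$ rows, where $\chi$ is square and
\begin{equation}\label{aff}
X(s)(sI-A)-Y(s)C=-F.
\end{equation}
With each triple we associate the function
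\begin{equation}\label{G}
G:=[G_w\ \ G_v],\qquad G_w:=XB+YD,\qquad G_v:=XE+(\chi+X\Theta F^\rT)J.
\end{equation}
A \emph{design} is a pair $(r,\Phi)$, where $r\in\mathfrak R$ and $\Phi$ is a real integrable Hermitian-valued function such that
\begin{equation}\label{S}
S:=\Phi+i(\chi-\chi^*)\succcurlyeq G\Omega G^*
\end{equation}
almost everywhere. Since $\Omega\succcurlyeq0$, the designs form a convex set. To obtain an element of it, fix $L$ such that $A-LC$ is Hurwitz, and put
\begin{equation}\label{r0}
T_L(s):=(sI-A+LC)^{-1},\qquad r^0:=(-FT_L,\ FT_LL,\ 0).
\end{equation}
If $G^0$ is the corresponding function (\ref{G}), then $(r^0,2G^0G^{0*})$ is a rational design.

\begin{theorem}\label{th:param}
Every stabilizing linear controller gives rise to a rational design for which $G$ is the closed-loop transfer function from $W$ to $u$, the function $S$ is the steady-state quantum spectral density of $u$, and
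\begin{equation}\label{VPhi}
V=\Vsf+\langle\Pi,\Phi\rangle.
\end{equation}
Conversely, for every rational design there is a stabilizing linear controller with these three properties. If $d$ is a real Hurwitz polynomial such that $dX$, $dY$, $d\chi$ and $|d|^2\Phi$ are polynomials, its order can be taken to be at most $p\deg d$. If (\ref{S}) is an equality, one can take $b_2=0$.
\end{theorem}

\begin{proof}
Suppose $\alpha,\beta,\gamma$ are real matrices, $\alpha$ is Hurwitz, and
\begin{equation}\label{ALE}
\alpha\Sigma+\Sigma\alpha^\rT+\beta J\beta^\rT=0.
\end{equation}
Then $\Sigma$ is antisymmetric, and $\beta J\beta^\rT=(i\lambda I-\alpha)\Sigma+\Sigma(i\lambda I-\alpha)^*$. Hence $Q(s):=\gamma(sI-\alpha)^{-1}$ satisfies
\begin{equation}\label{split}
Q\beta J\beta^\rT Q^*=Q\Sigma\gamma^\rT-(Q\Sigma\gamma^\rT)^*.
\end{equation}

Given a stabilizing controller, take $\alpha=\mathcal A$, $\beta=\mathcal B$, $\gamma=[-F\ \ c]$, so that $\Sigma=\Theta_{\rm cl}$ by (\ref{clPR}). Put
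$$
X:=Q\begin{bmatrix}I\\0\end{bmatrix},\qquad
Y:=Q\begin{bmatrix}0\\e\end{bmatrix},\qquad
\chi:=Q\Theta_{\rm cl}\gamma^\rT,\qquad
R:=Q\begin{bmatrix}0\\b_2\end{bmatrix}.
$$
The first block column of the identity $Q(sI-\mathcal A)=\gamma$ is (\ref{aff}), and $b_1=\vartheta c^\rT J$ gives $Q\mathcal B=[G\ \ R]$. Let $\Phi:=GG^*+RR^*$. By (\ref{split}),
\begin{equation}\label{SGR}
S=G\Omega G^*+R\Omega R^*.
\end{equation}
This is the quantum spectral density of $u$, and it satisfies (\ref{S}). The relation (\ref{VPhi}) follows from (\ref{square}).

Conversely, take a rational design. A polynomial $d$ as in the statement exists, because $\Phi$ has no poles on the frequency axis. Lemma~\ref{lem:fact} of Appendix~\ref{app:fact} provides $R\in\cH_2$ such that $dR$ is a polynomial and (\ref{SGR}) holds, with $R=0$ if (\ref{S}) is an equality. Comparing (\ref{SGR}) with its complex conjugate at $-\lambda$, we obtain
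\begin{equation}\label{parts}
GG^*+RR^*=\Phi,\qquad GJG^*+RJR^*=\chi-\chi^*.
\end{equation}
Choose a real minimal realization
$$
[X\ \ Y\ \ \chi\ \ R]=\gamma(sI-\alpha)^{-1}[\beta_X\ \ \beta_Y\ \ \beta_\chi\ \ \beta_R].
$$
The matrix $\alpha$ is Hurwitz, of order at most $p\deg d$. By observability, (\ref{aff}) is equivalent to
\begin{equation}\label{obs}
\gamma\beta_X=-F,\qquad\alpha\beta_X=\beta_XA+\beta_YC.
\end{equation}
Define the controller by
\begin{equation}\label{formula}
a:=\alpha-\beta_XE\gamma,\quad e:=\beta_Y,\quad b_1:=(\beta_\chi+\beta_X\Theta F^\rT)J,\quad b_2:=\beta_R,\quad c:=\gamma.
\end{equation}
Let $H:=[\beta_X\ \ I]$ and $\beta:=H\mathcal B$. By (\ref{G}), (\ref{obs}) and (\ref{formula}),
$$
H\mathcal A=\alpha H,\qquad\gamma H=[-F\ \ c],\qquad Q\beta=[G\ \ R].
$$
In the coordinates $(x,H\mathsf x)$, the matrix $\mathcal A$ is therefore block triangular with the diagonal blocks $A+EF$ and $\alpha$. Thus it is Hurwitz, and the transfer function from $(W,\omega)$ to $u=\gamma H\mathsf x$ is $[G\ \ R]$.

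It remains to verify (\ref{PRc}). Let $\Sigma$ solve (\ref{ALE}), and put $\vartheta:=\Sigma-\beta_X\Theta\beta_X^\rT$, so that $H\Theta_{\rm cl}H^\rT=\Sigma$. The stable parts of (\ref{split}) and of the second equality in (\ref{parts}) give $\chi=Q\Sigma\gamma^\rT$. Hence $\beta_\chi=\Sigma\gamma^\rT$ by observability. Since $F^\rT=-\beta_X^\rT\gamma^\rT$, this yields $b_1=\vartheta c^\rT J$, and so (\ref{clPR}) holds. Multiply (\ref{clPR}) by $H$ on the left and by $H^\rT$ on the right. The left-hand side vanishes by (\ref{ALE}), which proves the first equality in (\ref{PRc}).
\end{proof}

The processes $x$ and $U$ are obtained from $(u,W)$ through a fixed stable filter, so their joint quantum spectral density is affine in $(G,S)$. The set of all such densities achievable by stabilizing linear controllers is therefore convex.

\section{Semidefinite lower bounds for arbitrary controllers}\label{sec:low}

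We will use the orthonormal Laguerre basis of $\cH_2$:
$$
\ell_j(s):=\frac{\sqrt2}{1+s}z^j,\qquad z:=\frac{1-s}{1+s},\qquad j=0,1,2,\ldots.
$$
It satisfies
\begin{equation}\label{lag}
\sqrt2\,\ell_j=(1+z)z^j,\qquad\sqrt2\,s\ell_j=(1-z)z^j.
\end{equation}
Hence, in terms of the coefficients of $X=\sum_jX_j\ell_j$ and $Y=\sum_jY_j\ell_j$, equation (\ref{aff}) reads
\begin{equation}\label{P1}
X_0(I-A)-Y_0C=-\sqrt2F,\qquad X_j(I-A)-Y_jC=X_{j-1}(I+A)+Y_{j-1}C\quad(j\geqslant1).
\end{equation}
Next, let $S=\Phi+i\Psi$, where $\Phi=\Phi^*$ and $\Psi=-\Psi^*$ are real and integrable, and $\Psi$ is also square integrable. Then $\Psi=\chi-\chi^*$, where $\chi$ is the projection of $\Psi$ onto $\cH_2$. By (\ref{lag}), the Laguerre coefficients of $\chi$ are related to the \emph{moments} $S_j:=\frac1{2\pi}\int_\mR S\overline z^{\,j}\rd\lambda$ by
\begin{equation}\label{P2}
\sqrt2\,\chi_{j-1}=\Im(S_{j-1}+S_j)\qquad(j\geqslant1).
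\end{equation}

The \emph{programme of level} $k\geqslant1$ has as its variables real matrices $X_j,Y_j,\chi_j$ and complex matrices $S_j$, for $0\leqslant j<k$, with $S_0=S_0^*$. Let $G_j$ be formed from $(X_j,Y_j,\chi_j)$ by (\ref{G}). Put $S_{-j}:=S_j^*$ and $G_{-j}:=0$ for $j\geqslant1$. The constraints are (\ref{P1}) and (\ref{P2}) for $j<k$, together with
\begin{gather}
\mathsf S\succcurlyeq\mathsf G(I_k\otimes\Omega)\mathsf G^\rT,\qquad
\mathsf S:=(S_{j-l})_{0\leqslant l,j<k},\qquad\mathsf G:=(G_{j-l})_{0\leqslant l,j<k},\label{P3}\\
\|X_j\|_{\rm F}\leqslant\mu(1+\Tr S_0),\qquad0\leqslant j<k.\label{P4}
\end{gather}
Here $l$ is the row index, and
$$
\mu:=\|\Theta^{-1}\|\big(1+2\|\Lambda E\|^2+\Tr(B_0^\rT\Lambda B_0)\big),\qquad
(A+EF)^\rT\Lambda+\Lambda(A+EF)+I=0.
$$
Let $\underline V_k$ be the infimum of $\Vsf+\Tr(\Pi S_0)$ under these constraints. By the Schur complement lemma, this is a semidefinite programme with $O(k)$ variables and matrix inequalities of total order $O(k)$.

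\begin{lemma}\label{lem:low}
The cost of every admissible closed loop satisfies $V\geqslant\underline V_k$ for all $k\geqslant1$.
\end{lemma}

\begin{proof}
We construct a feasible point from time averages of second moments.

\emph{Step 1: averaging.} Call a function $h$ on $[0,+\infty)$ \emph{bounded in the mean} if $\delta\int_0^\infty\re^{-\delta t}|h(t)|\rd t$ is bounded over $0<\delta\leqslant1$. For such $h$, let $\mathbf Mh$ be the limit of $\delta\int_0^\infty\re^{-\delta t}h(t)\rd t$ along a fixed free ultrafilter on $\delta=1,\frac12,\frac13,\ldots$. Integration by parts gives two facts. First, a locally integrable $h\geqslant0$ with a finite upper Ces\`aro limit is bounded in the mean, and $\mathbf Mh$ does not exceed that limit. Second, $\mathbf M\dot h=0$ if $h$ is locally absolutely continuous and both $h$ and $\dot h$ are bounded in the mean.

A process $\zeta$ has \emph{finite power} if $\bE(\zeta^\rT\zeta)$ is bounded in the mean. For such processes, put
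$$
\av{\zeta}{\zeta'}:=\mathbf M\bE(\zeta\zeta'^{\rT}),\qquad|\zeta|^2:=\Tr\av{\zeta}{\zeta}.
$$
Then $\av{\zeta}{\zeta}\succcurlyeq0$ and $\|\av{\zeta}{\zeta'}\|_{\rm F}\leqslant|\zeta||\zeta'|$. By (C4), $x$ and $u$ have finite power, and (\ref{square}) implies that
\begin{equation}\label{VS0}
V\geqslant\Vsf+\Tr\big(\Pi\av{u}{u}\big).
\end{equation}

\emph{Step 2: an isometric shift.} For real $s>0$, let $(\cI_s\zeta)(t):=\int_0^t\re^{-s(t-\tau)}\zeta(\tau)\rd\tau$. This operation preserves nonanticipation and, by Young's inequality, finite power. For a field such as $W$, we write $\cI_s\dot W$ for the same integral with $\rd W(\tau)$ in place of $\zeta(\tau)\rd\tau$. Define
$$
\cT:=2\cI_1-1,\qquad\cW:=\sqrt2\,\cI_1\dot W,
$$
so that $\av{\cW}{\cW}=\Omega$. Direct differentiation gives
\begin{align*}
\bE\big(\cT\zeta(\cT\zeta')^\rT-\zeta\zeta'^{\rT}\big)&=-2\tfrac{\rd}{\rd t}\bE\big(\cI_1\zeta(\cI_1\zeta')^\rT\big),\\
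\bE\big(\cT\zeta\,\cW^\rT\big)&=-\tfrac{\rd}{\rd t}\bE\big(\cI_1\zeta\,\cW^\rT\big),
\end{align*}
where $\zeta$ is assumed nonanticipating in the second identity. Hence, under the same assumptions,
\begin{equation}\label{iso}
\av{\cT\zeta}{\cT\zeta'}=\av{\zeta}{\zeta'},\qquad\av{\cT\zeta}{\cW}=0.
\end{equation}
In particular, $\av{\cT^l\cW}{\cT^j\cW}=\delta_{lj}\Omega$. The resolvent identity $\cI_s-\cI_1=(1-s)\cI_1\cI_s$ can be written as $(1-z\cT)\cI_s=\frac2{1+s}\cI_1$. Since $|z|<1$ and $\cT$ is an isometry,
\begin{equation}\label{expand}
\cI_s\zeta=\frac1{\sqrt2}\sum_{j\geqslant0}\ell_j(s)\cT^j(1+\cT)\zeta,\qquad
\cI_s\dot W=\sum_{j\geqslant0}\ell_j(s)\cT^j\cW,
\end{equation}
with convergence in the seminorm $|\cdot|$.

\emph{Step 3: the matrix inequality.} Write $\{\zeta\}:=\Im\av{u}{\zeta}$. For $j\geqslant0$, define
$$
S_j:=\av{u}{\cT^ju},\quad G_j:=\Re\av{u}{\cT^j\cW},\quad
X_j:=\frac{\{\cT^j(1+\cT)x\}\Theta^{-1}}{\sqrt2},\quad
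\chi_j:=\frac{\{\cT^j(1+\cT)u\}}{\sqrt2}.
$$
Then (\ref{P2}) holds. The joint Gram matrix of $u$ and $\cT^j\cW$ is positive semi-definite and $\Omega\overline\Omega=0$, so $\av{u}{\cT^j\cW}\overline\Omega=0$. This means that $\av{u}{\cT^j\cW}=G_j\Omega$. By (\ref{iso}), $\av{\cT^lu}{\cT^j\cW}=G_{j-l}\Omega$ for all $l,j\geqslant0$. The Gram matrix of the processes
$$
\cT^lu-\sum_{j=l}^{k-1}G_{j-l}\cT^j\cW,\qquad0\leqslant l<k,
$$
is therefore $\mathsf S-\mathsf G(I_k\otimes\Omega)\mathsf G^\rT$. This proves (\ref{P3}) once the matrices $G_j$ are shown to have the form (\ref{G}).

\emph{Step 4: the linear constraints.} The sequences just defined are bounded, so their Laguerre series $X$, $\chi$ and $G=[G_w\ \ G_v]$ converge for $s>0$. By (\ref{expand}) and (C2),
$$
\{\cI_sx\}=X\Theta,\qquad\{\cI_su\}=\chi,\qquad\{\cI_s\dot W\}=GJ,\qquad\{x\}=-F\Theta.
$$
Condition (C3) gives $\{\cI_s\dot y^\circ\}=0$. In view of (\ref{out}), the two blocks of this relation are
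\begin{equation}\label{nd}
(G_w-XB)JD_\perp^\rT=0,\qquad\{\cI_s\dot\eta\}=XEJ.
\end{equation}
The left kernel of $JD_\perp^\rT$ is the row space of $D$. Thus $G_w=XB+YD$, where $Y:=(G_w-XB)D^+$ and $D^+:=D^\rT(DD^\rT)^{-1}$. Since $\rd\eta=(u+Fx)\rd t+\rd v$, the second equality in (\ref{nd}) reads $\chi+X\Theta F^\rT+G_vJ=XEJ$. This establishes (\ref{G}).

The plant equation gives
$$
x-s\cI_sx-\re^{-st}x(0)=A\cI_sx+B\cI_s\dot w+E\cI_s\dot\eta.
$$
Applying $\{\cdot\}$ and using (\ref{nd}) and (\ref{PR}), we obtain
$$
-F\Theta-sX\Theta=X\Theta A^\rT+(XB+YD)JB^\rT+XEJE^\rT=-(XA+YC)\Theta.
$$
Hence (\ref{aff}) holds for all $s>0$. Comparison of the powers of $z$ yields (\ref{P1}).

\emph{Step 5: the norm bound.} Averaging $\frac{\rd}{\rd t}\bE(x^\rT\Lambda x)$ with the aid of (\ref{Ito}) gives $|x|^2\leqslant2\|\Lambda E\||x||u|+\Tr(B_0^\rT\Lambda B_0)$. Therefore $\frac12|x|^2\leqslant2\|\Lambda E\|^2|u|^2+\Tr(B_0^\rT\Lambda B_0)$, and
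$$
\|X_j\|_{\rm F}\leqslant\sqrt2\,\|\Theta^{-1}\||u||x|\leqslant\|\Theta^{-1}\|\big(|u|^2+\tfrac12|x|^2\big)\leqslant\mu(1+\Tr S_0).
$$
The point is thus feasible, and (\ref{VS0}) completes the proof.
\end{proof}

\section{Synthesis of nearly optimal linear controllers}\label{sec:syn}

A feasible point of the programme need not be the initial segment of a design. The next lemma converts it into one by Fej\'er summation, which preserves positivity, followed by a small correction.

\begin{lemma}\label{lem:round}
For every $\rho>0$ there is a constant $c_\rho$, independent of $k$, with the following property. Suppose an array satisfies (\ref{P1})--(\ref{P3}) at level $k$, with $\Tr S_0\leqslant\rho$ and $\|X_j\|_{\rm F}\leqslant\rho$ for all $j<k$. Then there is a stabilizing linear controller of order at most $p(k+n)$ with
$$
V\leqslant\Vsf+\Tr(\Pi S_0)+\frac{c_\rho}{\sqrt k}.
$$
\end{lemma}

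\begin{proof}
The constants in $O(\cdot)$ below depend only on $\rho$, the plant, the weights and $L$. Since $\mathsf S\succcurlyeq0$, we have $\|S_j\|_{\rm F}\leqslant\rho$. The trace of the first diagonal block of (\ref{P3}) gives $\sum_{j<k}\|G_j\|_{\rm F}^2\leqslant\rho$. As $D$ has full row rank, (\ref{G}) shows that $Y_j$ and $\chi_j$ are $O(1)$.

Put $\varpi_j:=1-|j|/k$ and $\widehat X:=\sum_{j=0}^{k-1}\varpi_jX_j\ell_j$. Define $\widehat Y$, $\widehat\chi$, $\widehat G$ in the same way, and let
$$
\widehat S:=\frac2{1+\lambda^2}\sum_{|j|<k}\varpi_jS_jz^j=\widehat\Phi+i\widehat\Psi,
$$
where $\widehat\Phi$ and $\widehat\Psi$ are formed from $\Re S_j$ and $\Im S_j$. The moments of $\widehat S$ are $\varpi_jS_j$ for $|j|<k$ and zero otherwise. For $s=i\lambda$, compress (\ref{P3}) by the unit vector $\mathsf e:=k^{-1/2}(1,z,\ldots,z^{k-1})^\rT$ and use $I_k\succcurlyeq\mathsf e\mathsf e^*$. This gives
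\begin{equation}\label{fejer}
\widehat S\succcurlyeq\widehat G\Omega\widehat G^*.
\end{equation}

We now restore the linear constraints. By (\ref{lag}) and (\ref{P1}), the residual in (\ref{aff}) is
$$
\varrho:=\widehat X(sI-A)-\widehat YC+F=-\frac1{\sqrt2\,k}\sum_{j=0}^{k-1}\big(X_j(I+A)+Y_jC\big)z^{j+1}.
$$
By orthonormality, $\|\varrho/(1+s)\|_2=O(k^{-1/2})$. Since $(1+s)T_L$ is bounded on the frequency axis, $\|\varrho T_L\|_2=O(k^{-1/2})$. The functions
$$
X':=\widehat X-\varrho T_L,\qquad Y':=\widehat Y+\varrho T_LL
$$
satisfy (\ref{aff}). Let $\chi'\in\cH_2$ be defined by $\chi'-\chi'^*=\widehat\Psi$. Applying (\ref{P2}) to $\widehat S$, we find that $\chi'_j=0$ for $j\geqslant k$, and
$$
\chi'_j-\varpi_j\chi_j=-\frac{\Im S_{j+1}}{\sqrt2\,k}\quad(j\leqslant k-2),\qquad
\chi'_{k-1}-\varpi_{k-1}\chi_{k-1}=\frac1k\Big(\frac{\Im S_{k-1}}{\sqrt2}-\chi_{k-1}\Big).
$$
Hence $r':=(X',Y',\chi')$ belongs to $\mathfrak R$, and its function (\ref{G}) is $G'=\widehat G+H$ with $\|H\|_2=O(k^{-1/2})$.

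Finally, let $\epsilon:=k^{-1/2}$ and
$$
\Phi':=\widehat\Phi+2\epsilon\widehat G\widehat G^*+2(1+\epsilon^{-1})HH^*.
$$
By (\ref{fejer}) and $\Omega\preccurlyeq2I$,
$$
G'\Omega G'^*\preccurlyeq(1+\epsilon)\widehat G\Omega\widehat G^*+(1+\epsilon^{-1})H\Omega H^*\preccurlyeq\Phi'+i(\chi'-\chi'^*).
$$
Thus $(r',\Phi')$ is a rational design. Since $\|\widehat G\|_2^2\leqslant\rho$, we have $\langle\Pi,\Phi'\rangle=\Tr(\Pi S_0)+O(k^{-1/2})$. It remains to apply Theorem~\ref{th:param} with $d(s)=(1+s)^k\det(sI-A+LC)$.
\end{proof}

\begin{theorem}\label{th:main}
Suppose the plant (\ref{plant}), (\ref{PR}) is stabilizable and detectable.

{\rm(a)} For regular weights, there is a constant $c_0$ such that
\begin{equation}\label{sandwich}
\underline V_k\leqslant V_*\leqslant V\big(p(k+n)\big)\leqslant\underline V_k+\frac{c_0}{\sqrt k},\qquad k=1,2,\ldots.
\end{equation}
More precisely, every $\epsilon$-optimal point of the programme of level $k$, with $\epsilon\leqslant1$, is converted by Lemma~\ref{lem:round} into a controller of cost at most $\underline V_k+\epsilon+c_0/\sqrt k$.

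{\rm(b)} For arbitrary weights $N$, $K$, the infimum of the cost over all admissible closed loops equals $V_*$. So does its infimum over fully quantum stabilizing linear controllers.
\end{theorem}

\begin{proof}
Stabilizing linear controllers produce admissible loops. Hence, by Lemma~\ref{lem:low} and Theorem~\ref{th:param} applied to the design based on (\ref{r0}),
$$
\underline V_k\leqslant V_*\leqslant\Vsf+2\|\sqrt\Pi G^0\|_2^2.
$$
Every $\epsilon$-optimal point therefore satisfies $\Tr S_0\leqslant\|\Pi^{-1}\|(1+2\|\sqrt\Pi G^0\|_2^2)$. Together with (\ref{P4}), this allows Lemma~\ref{lem:round} to be used with a value of $\rho$ independent of $k$, which proves (a).

By (\ref{sandwich}), $\underline V_k\to V_*$. For regular weights, Lemma~\ref{lem:low} now gives $V\geqslant V_*$ for every admissible loop. For arbitrary weights, add $\epsilon(x^\rT x+U^\rT U)$ to $Z^\rT Z$. The new weights are regular, since $(A,E)$ is stabilizable and the quadratic form is positive definite. Marking the new costs by the superscript $\epsilon$, we have $V_*\leqslant V_*^\epsilon\leqslant V^\epsilon$ for any admissible loop, and $V^\epsilon\to V$ as $\epsilon\to0$ by (C4). The last assertion follows from Lemma~\ref{lem:aug} of Appendix~\ref{app:aug}.
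\end{proof}

For a given plant and regular weights, accuracy $\epsilon$ is thus reached by one semidefinite programme of size $O(\epsilon^{-2})$, a spectral factorization and the formulas (\ref{formula}). The cost of the resulting controller is found from a Lyapunov equation, so its distance from $\underline V_k$ can be evaluated without knowing $c_0$. The same comparison bounds the suboptimality of a controller obtained by any other method.

\section{A frequency-domain description of the optimum}\label{sec:dual}

For $r\in\mathfrak R$, consider the Hermitian-valued function
\begin{equation}\label{Delta}
\Delta:=i(\chi-\chi^*-GJG^*),\qquad\Delta(-\lambda)=-\overline{\Delta(\lambda)}.
\end{equation}
For a linear controller, $\Delta=iRJR^*$ is the part of the commutator of $u$ supplied by the auxiliary noise $\omega$. By the symmetry in (\ref{Delta}), the constraint (\ref{S}) is equivalent to $\Phi-GG^*\succcurlyeq\pm\Delta$, which has the form of the added-noise bound for linear amplifiers \cite{Caves}. Let $|\cdot|$ denote the matrix absolute value. Evaluating traces in an eigenbasis of $\sqrt\Pi\Delta\sqrt\Pi$, we see that the least value of $\langle\Pi,\Phi\rangle$ over designs with a given triple $r$ is
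\begin{equation}\label{f}
f(r):=\|\sqrt\Pi G\|_2^2+\frac1{2\pi}\int_\mR\Tr\big|\sqrt\Pi\Delta\sqrt\Pi\big|\,\rd\lambda\in[0,+\infty].
\end{equation}
When finite, it is attained at $\Phi=GG^*+\Pi^{-1/2}|\sqrt\Pi\Delta\sqrt\Pi|\Pi^{-1/2}$.

Let $\mathfrak G$ be the set of square integrable Hermitian-valued functions $\Gamma$ such that $\Gamma(-\lambda)=-\overline{\Gamma(\lambda)}$ and $-\Pi\preccurlyeq\Gamma\preccurlyeq\Pi$. Define
\begin{align}
\mathcal L(r,\Gamma)&:=\|\sqrt\Pi G\|_2^2+\langle\Gamma,\Delta\rangle=\mathcal Q_\Gamma(G)+\langle\Gamma,i(\chi-\chi^*)\rangle,\nonumber\\
\mathcal Q_\Gamma(G)&:=\tfrac12\langle\Pi-\Gamma,G\Omega G^*\rangle+\tfrac12\langle\Pi+\Gamma,G\overline\Omega G^*\rangle,\label{Q}
\end{align}
and $g(\Gamma):=\inf_{r\in\mathfrak R}\mathcal L(r,\Gamma)$. The quadratic form (\ref{Q}) satisfies $0\leqslant\mathcal Q_\Gamma(G)\leqslant2\|\sqrt\Pi G\|_2^2$, so $\mathcal L$ is convex and continuous in $r$. Taking $\Gamma=\sqrt\Pi\operatorname{sign}(\sqrt\Pi\Delta\sqrt\Pi)\sqrt\Pi$ on growing symmetric intervals, and zero outside them, shows that
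$$
f(r)=\sup_{\Gamma\in\mathfrak G}\mathcal L(r,\Gamma).
$$
In particular, $f$ is convex and weakly lower semicontinuous. For the existence of a minimizer, we will use the standard rank condition of Kalman filtering \cite{ZDG}:
\begin{equation}\label{rank}
\begin{bmatrix}A-i\lambda I&B\\C&D\end{bmatrix}\ \text{has full row rank for all }\lambda\in\mR.
\end{equation}

\begin{theorem}\label{th:dual}
For regular weights, $V_*=\Vsf+\inf_{\mathfrak R}f$. If (\ref{rank}) also holds, then $f$ has a unique minimizer $r_*$, and
\begin{equation}\label{minmax}
V_*-\Vsf=f(r_*)=\max_{\Gamma\in\mathfrak G}g(\Gamma).
\end{equation}
Moreover, the corresponding function $\Delta_*$ in (\ref{Delta}) vanishes outside a set of finite Lebesgue measure.
\end{theorem}

\begin{proof}
Theorem~\ref{th:param} gives $V_*\geqslant\Vsf+\inf f$. Conversely, let $f(r)<+\infty$ and take the design attaining (\ref{f}). The function $\chi-\chi^*$ is integrable by (\ref{Delta}). The Laguerre coefficients of $r$ and the moments of $S$ therefore satisfy (\ref{P1}) and (\ref{P2}). For any row polynomial $h=\sum_{l<k}h_lz^l$, Parseval's identity and (\ref{S}) give
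$$
\sum_{l,j<k}h_lS_{j-l}h_j^*=\frac1{2\pi}\int_\mR hSh^*\rd\lambda\geqslant\|hG\sqrt\Omega\|_2^2\geqslant\sum_{j<k}\Big\|\sum_{l<k}h_lG_{j-l}\sqrt\Omega\Big\|^2,
$$
which is (\ref{P3}). Lemma~\ref{lem:round} applies for every $k$ with $\rho=1+\Tr S_0+\|X\|_2$. Letting $k\to\infty$, we obtain $V_*\leqslant\Vsf+f(r)$.

Now assume (\ref{rank}). For the difference of two triples, (\ref{aff}) and (\ref{G}) give $\delta Y=(\delta G_w-\delta XB)D^+$ and
$$
\delta X\,[\,i\lambda I-A+BD^+C\ \ \ B(I-D^+D)\,]=\delta G_w\,[\,D^+C\ \ \ I-D^+D\,].
$$
The bracketed matrix on the left has full row rank by (\ref{rank}), and its least singular value tends to infinity with $|\lambda|$. This singular value is therefore bounded away from zero. Recovering $\delta\chi$ from $\delta G_v$, we get
\begin{equation}\label{coerc}
\|\delta X\|_2+\|\delta Y\|_2+\|\delta\chi\|_2\leqslant\mathrm{const}\cdot\|\delta G\|_2.
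\end{equation}

Next, any $\Gamma\in\mathfrak G$ can be written as $i\Gamma=\phi-\phi^*$, with $\phi\in\cH_2$ and $2\|\phi\|_2^2=\|\Gamma\|_2^2$. Replace the last component of $r^0$ by $t\phi$, where $t:=1/(4\|\Pi\|)$. For this triple, $i(\chi-\chi^*)=-t\Gamma$, and hence
\begin{equation}\label{gbound}
g(\Gamma)\leqslant2\|\Pi\|\big(2\|G^0\|_2^2+t^2\|\Gamma\|_2^2\big)-t\|\Gamma\|_2^2=4\|\Pi\|\|G^0\|_2^2-\frac{\|\Gamma\|_2^2}{8\|\Pi\|}.
\end{equation}
The set $\mathfrak G$ is closed and convex in $L^2$ and bounded in $L^\infty$. Since $\Delta\in L^1+L^2$, the function $\mathcal L(r,\cdot)$ is weakly continuous on $\mathfrak G$. Thus $g$ is weakly upper semicontinuous. By (\ref{gbound}) and $g(0)\geqslant0$, it has a maximizer $\Gamma_*$.

Let $f_m(r)$ be the maximum of $\mathcal L(r,\cdot)$ over the weakly compact convex set $\{\Gamma\in\mathfrak G:\|\Gamma\|_2\leqslant m\}$. By Sion's theorem \cite{Sion}, the infimum and supremum of a separately continuous convex-concave function on convex sets can be interchanged if one of the sets is compact. Hence $\inf f_m\leqslant g(\Gamma_*)$. Choose $r_m$ with $f_m(r_m)\leqslant g(\Gamma_*)+1/m$. Since $f_m(r)\geqslant\|\sqrt\Pi G\|_2^2$, these triples are bounded by (\ref{coerc}), and a subsequence converges weakly to some $r_*\in\mathfrak R$. The functions $f_m$ are weakly lower semicontinuous and increase to $f$. Therefore
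$$
f(r_*)\leqslant g(\Gamma_*)\leqslant\inf f,
$$
which proves (\ref{minmax}).

Every minimizer $r$ of $f$ now satisfies
\begin{equation}\label{saddle}
f(r)=\mathcal L(r,\Gamma_*)=g(\Gamma_*).
\end{equation}
Let $\mathfrak B$ be the set of frequencies where $\|\Pi^{-1/2}\Gamma_*\Pi^{-1/2}\|=1$. It has finite measure because $\Gamma_*\in L^2$. The first equality in (\ref{saddle}) means that $\Tr(\Gamma_*\Delta)=\Tr|\sqrt\Pi\Delta\sqrt\Pi|$ almost everywhere, which forces $\Delta=0$ almost everywhere outside $\mathfrak B$.

By the second equality in (\ref{saddle}), any two minimizers of $f$ also minimize $\mathcal L(\cdot,\Gamma_*)$, so their difference satisfies $\mathcal Q_{\Gamma_*}(\delta G)=0$. Outside $\mathfrak B$ we have $\Pi\pm\Gamma_*\succ0$, and since $\Omega+\overline\Omega=2I$, it follows that $\delta G=0$ almost everywhere there. An $\cH_2$-function which vanishes on a set of positive measure is zero. Uniqueness now follows from (\ref{coerc}).
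\end{proof}

A nonzero rational function cannot vanish on a set of positive measure. The last part of Theorem~\ref{th:dual} therefore restricts the situations in which a finite order is enough.

\begin{theorem}\label{th:finite}
Suppose the weights are regular and (\ref{rank}) holds. Then $V(\nu)=V_*$ for some finite $\nu$ if and only if $r_*$ is rational. In that case $\Delta_*=0$, and $V_*$ is attained by a linear controller with $b_2=0$. In all cases, a stabilizing linear controller with a nonzero transfer function $R$ from $\omega$ to $u$ is strictly suboptimal.
\end{theorem}

\begin{proof}
Let $V(\nu)=V_*$, and take a minimizing sequence of controllers of order at most $\nu$. Their triples form a minimizing sequence for $f$, which is bounded by (\ref{coerc}). By lower semicontinuity and uniqueness, a subsequence converges weakly to $r_*$. Each of these triples has the form $\gamma(sI-\mathcal A)^{-1}\beta$, with the Laguerre coefficients
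$$
\sqrt2\,\gamma(I-\mathcal A)^{-1}\big((I+\mathcal A)(I-\mathcal A)^{-1}\big)^j\beta.
$$
All block Hankel matrices of these coefficients have rank at most $n+\nu$. This property passes to the limit, and so $r_*$ is rational by Kronecker's theorem.

If $r_*$ is rational, so is $\Delta_*$, and Theorem~\ref{th:dual} gives $\Delta_*=0$. Then $(r_*,G_*G_*^*)$ is a rational design for which (\ref{S}) is an equality. Theorem~\ref{th:param} realizes it with $b_2=0$ at the cost $V_*$.

Finally, the triple of any optimal linear controller is $r_*$, which is then rational. Hence
$$
\|\sqrt\Pi G_*\|_2^2+\|\sqrt\Pi R\|_2^2=V_*-\Vsf=f(r_*)=\|\sqrt\Pi G_*\|_2^2,
$$
and $R=0$.
\end{proof}

\section{An example with no optimal controller of finite order}\label{sec:ex}

Let $\kappa>1$, $\rho>0$ and $\sigma:=\diag(1,-1)$. Consider the one-mode plant
\begin{equation}\label{ex}
\Theta=\bJ,\quad A=\kappa I_2,\quad B=[-I_2\ \ \sqrt{2\kappa+2}\,\sigma],\quad C=I_2,\quad D=[I_2\ \ 0],\quad E=-I_2,
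\end{equation}
with $Z^\rT Z=x^\rT x+\rho U^\rT U$. Since $\sigma\bJ\sigma=-\bJ$, the conditions (\ref{PR}) hold. The plant is a phase-insensitive parametric amplifier above threshold, with one port for observation and one for actuation. It is stabilizable and detectable and satisfies (\ref{rank}). The weights are regular, with
$$
F=(\kappa+h)I_2,\qquad A+EF=-hI_2,\qquad h:=\sqrt{\kappa^2+1/\rho}.
$$

\begin{theorem}\label{th:ex}
For the plant (\ref{ex}), $V(\nu)>V_*$ for every finite $\nu$. Consequently, for every $\nu$, some fully quantum stabilizing linear controller of a higher order has a cost strictly below $V(\nu)$.
\end{theorem}

\begin{proof}
We first derive an identity which holds for any plant. Substitution of $F=X(A-sI)+YC$, followed by the use of (\ref{PR}), shows that on the frequency axis
$$
F\Theta X^*+X\Theta F^\rT=YJY^*-G_wJG_w^*-XEJE^\rT X^*.
$$
Also, $\chi=(XE-G_v)J-X\Theta F^\rT$ by (\ref{G}). With $M:=I+XE$, these two relations give
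\begin{equation}\label{ident}
\chi-\chi^*-GJG^*=MJM^*-YJY^*-(I+G_v)J(I+G_v)^*.
\end{equation}

For the plant (\ref{ex}),
$$
G=[\,Y-X\ \ \ \sqrt{2\kappa+2}\,X\sigma\ \ \ \chi\bJ-(1+\kappa+h)X\,].
$$
Conjugation of $X,Y,\chi$ by $\bJ$ preserves $\mathfrak R$. Since $\bJ^\rT\sigma=\sigma\bJ$, it transforms $G$ into $\bJ G\diag(\bJ^\rT,\bJ,\bJ^\rT)$ and $\Delta$ into $\bJ\Delta\bJ^\rT$, and so leaves $f$ unchanged. By uniqueness, the components $X,Y,\chi$ of $r_*$ commute with $\bJ$, and so do $M$ and $G_v$.

Suppose $V(\nu)=V_*$ for some $\nu$. By Theorem~\ref{th:finite}, $r_*$ is rational and $\Delta_*=0$. Cancelling $\bJ$ in (\ref{ident}), we obtain
\begin{equation}\label{passive}
YY^*\preccurlyeq MM^*\qquad\text{for all }\lambda\in\mR.
\end{equation}
At the same time, (\ref{aff}) takes the form
\begin{equation}\label{bez}
(s-\kappa)M+Y=(s+h)I_2.
\end{equation}
For $0\leqslant t\leqslant1$, consider
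$$
\phi_t(s):=(s+h)^{-2}\det\big((s-\kappa)M(s)+tY(s)\big).
$$
These functions are analytic in the closed right half-plane and tend to $1$ at infinity, uniformly in $t$. They have no zeros on the imaginary axis. Indeed, if a nonzero row vector $q$ satisfied $q((i\lambda-\kappa)M+tY)=0$, then (\ref{passive}) would give $\kappa\|qM\|\leqslant\|qY\|\leqslant\|qM\|$. Since $\kappa>1$, this would imply $qM=qY=0$, contrary to (\ref{bez}).

By the argument principle, $\phi_0$ and $\phi_1$ have the same number of zeros in the right half-plane. However, $\phi_1\equiv1$ and $\phi_0(\kappa)=0$. This contradiction proves the first assertion. The second follows from Theorem~\ref{th:main}(b).
\end{proof}

In physical terms, the optimal response for this plant is phase-insensitive, and a phase-insensitive controller must amplify in order to stabilize it. Amplification requires auxiliary noise. Optimality confines this noise to a frequency set of finite measure, which a finite number of modes cannot do.

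\section{Bounds for quadratic-exponential cost functionals}\label{sec:qef}

For $\theta>0$, the growth rate of the quadratic-exponential functional of \cite{VPJ} is
$$
\Upsilon_\theta:=\limsup_{T\to+\infty}\frac1T\ln\bE\re^{\theta\varphi(T)},\qquad\varphi(T):=\int_0^TZ^\rT Z\,\rd t.
$$
We consider it for those admissible loops in which $\varphi(T)$ is a positive semi-definite self-adjoint operator with the mean value $\int_0^T\bE(Z^\rT Z)\rd t$. Let $\Upsilon_\theta^{\rm all}$ be its infimum over these loops. Let $\Upsilon_\theta^{\rm lin}$ be its infimum over fully quantum stabilizing linear controllers, with the closed loop in the invariant Gaussian state.

\begin{corollary}
For all $\theta>0$, we have $\theta V_*\leqslant\Upsilon_\theta^{\rm all}\leqslant\Upsilon_\theta^{\rm lin}$. Moreover, $\Upsilon_\theta^{\rm lin}=\theta V_*+o(\theta)$ as $\theta\to0+$.
\end{corollary}

\begin{proof}
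Jensen's inequality and Theorem~\ref{th:main}(b) give $\Upsilon_\theta\geqslant\theta V\geqslant\theta V_*$. Now fix a fully quantum stabilizing linear controller with $V\leqslant V_*+\epsilon$. The closed loop is a stable OQHO. For such a system in its invariant state, the estimates of \cite[Section~7]{VPJ} bound the modulus of the $j$th cumulant of $\varphi(T)$ by $j!\,c_1^jT$, with $c_1$ independent of $j$ and $T$. Summation of the cumulant series gives $\Upsilon_\theta\leqslant\theta V+(c_1\theta)^2/(1-c_1\theta)$ for $\theta<1/c_1$. It remains to divide by $\theta$, let $\theta\to0+$, and then let $\epsilon\to0$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that the coherent quantum LQG problem with free controller order is convex. Its value and nearly optimal physically realizable controllers can be computed by semidefinite programming, with two-sided bounds and a polynomial convergence rate. Within the standard field-mediated architecture (\ref{plant}), nonlinear and time-varying quantum controllers do not lower this value. Under the usual regularity conditions the optimal response is unique, but it need not be rational, and a restriction on the controller order can cause a strict loss even for a one-mode plant.

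Two related problems are not solved here: the minimization of the mean square cost at a prescribed order, and the minimization of $\Upsilon_\theta$ at a fixed $\theta>0$. For both, the programmes of Section~\ref{sec:low} give computable lower bounds. For the second, Theorem~\ref{th:param} also replaces the PR constraints by a convex set, although we make no claim that the criterion is convex on it.

\appendix
\section{Factorization of quantum spectral densities}\label{app:fact}

The proof of Theorem~\ref{th:param} uses the following consequence of the matrix Fej\'er--Riesz theorem on the line. That theorem states that a square matrix polynomial which is positive semi-definite on $\mR$ equals $HH^*$ there, for a complex matrix polynomial $H$ of the same order \cite[Chapter~6]{RR}.

\begin{lemma}\label{lem:fact}
Let $d$ be a real Hurwitz polynomial. Suppose a $(p\times p)$-matrix function $\Xi(\lambda)\succcurlyeq0$ vanishes at infinity, and $|d(i\lambda)|^2\Xi(\lambda)$ is a polynomial. Then $\Xi=R\Omega R^*$ for some $R\in\cH_2$ with $2p$ columns such that $dR$ is a polynomial.
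\end{lemma}

\begin{proof}
Write $|d|^2\Xi=HH^*$, where $H=H_1+iH_2$ and $H_1,H_2$ are polynomials in $s=i\lambda$ with real coefficients. Since $\Xi$ vanishes at infinity, their degrees are less than $\deg d$. Put
$$
R:=\frac1d\big(H_1\otimes[1\ \ 0]-H_2\otimes[0\ \ 1]\big).
$$
With $q:=(1,-i)^\rT$, we have $\Omega=I_p\otimes qq^*$ and $R(I_p\otimes q)=H/d$. Hence $R\Omega R^*=\Xi$.
\end{proof}

\section{Approximation by fully quantum controllers}\label{app:aug}

The next lemma is a variant of the augmentation in \cite{JNP} which preserves internal stability.

\begin{lemma}\label{lem:aug}
The cost of a stabilizing linear controller of order $\nu$ is a limit of the costs of fully quantum stabilizing linear controllers of order $2\nu$.
\end{lemma}

\begin{proof}
Let $\iota_1:=I_\nu\otimes[1\ \ 0]$ and $\iota_2:=I_\nu\otimes[0\ \ 1]$, so that $\iota_1J\iota_1^\rT=\iota_2J\iota_2^\rT=0$ and $\iota_1J\iota_2^\rT=I$. Let $\varsigma:=I_{p/2}\otimes\diag(1,-1)$, so that $\varsigma J\varsigma=-J$. For $\epsilon>0$, put $H:=\epsilon^{-1}(I-a+b_1c)^\rT$ and
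\begin{gather*}
\vartheta':=\begin{bmatrix}\vartheta&I\\-I&0\end{bmatrix},\qquad
a':=\begin{bmatrix}a&0\\0&-I\end{bmatrix},\qquad
e':=\begin{bmatrix}e\\0\end{bmatrix},\qquad c':=[c\ \ 0],\\
b_1':=\begin{bmatrix}b_1\\-c^\rT J\end{bmatrix},\qquad
b_2':=\begin{bmatrix}b_2&\epsilon\iota_1&0\\0&H\iota_2&c^\rT\varsigma\end{bmatrix}.
\end{gather*}
The matrix $\vartheta'$ is nonsingular, and $b_1'=\vartheta'c'^{\rT}J$. In the first condition (\ref{PRc}) for the new matrices, the $(1,1)$ block is unchanged, the $(1,2)$ block is $a-I-b_1c+\epsilon H^\rT=0$, and the $(2,2)$ block is $c^\rT Jc-c^\rT Jc=0$. The added variables have the dynamics matrix $-I$ and do not act on $x$ or $\xi$, so the closed loop remains stable. The only change in the equations for $x$ and $\xi$ is an independent noise of amplitude $\epsilon$, which alters the cost by $O(\epsilon^2)$.
\end{proof}

\end{document}
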